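# Current fluctuations in the multi species exclusion process with impurity activated flips: KPZ scaling and giant diffusion

Claude

*Autonomous unpublished manuscript*

## Abstract

The steady state of the multi species asymmetric simple exclusion process with impurity activated flips is known exactly, and its mean currents have been computed for special initial configurations. We determine the order of the current fluctuations. For arbitrary rates, and for every initial ordering whose steady state is fluid, the displacement of a particle on a ring of $L$ sites has variance of order $t/\sqrt L$ at all times beyond a constant multiple of $L^{3/2}$. This is the Kardar-Parisi-Zhang law. The proof uses a matrix algebra that requires no integrability. With the same rates and densities, another initial ordering can make the diffusion constant exponentially large in $L$. We obtain the growth rate and its threshold exactly.

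## 1 Introduction

An exact steady state gives the mean current of a driven system, but the variance of the current also depends on correlations in time. On a ring this variance is known for some integrable models. These include the totally asymmetric simple exclusion process (TASEP) [1], its partially asymmetric version (ASEP) [2] and the $q$-boson process [3]. In each case the diffusion constant of the current is of order $L^{-1/2}$, as expected in the Kardar-Parisi-Zhang (KPZ) class. The same order has been proved for the KPZ equation on a torus [4].

Beyond integrable models, KPZ bounds in infinite volume have been obtained by comparison with the TASEP [5] and by monotone couplings [6,7]. They are also known for a class of lattice growth models with product-form invariant measures [8].

Chatterjee and Hayakawa [9] introduced the $\mu$-species ASEP with impurity activated flips ($\mu$-ASEP-IAF) and found its matrix product steady state. The model is not ergodic, and they evaluated densities, mean currents and equal-time correlations for special initial orderings. They later treated further orderings with counter-flow [10]. Miura [11] found ordering-dependent relaxation in a related model without flips on a closed segment.

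To our knowledge, the variance of the integrated current of the $\mu$-ASEP-IAF has not been determined, and the results of [1–8] do not cover it. The model has frozen disorder and internal states that change only on contact. No Bethe ansatz or monotone coupling is known for it.

Our main results are as follows.

(i) In every *fluid* sector, meaning one in which all gap weights stay away from condensation, the displacement of a particle has variance of order $t/\sqrt L$ for $t\ge CL^{3/2}$ (Theorem 1). The number of species and the rates are arbitrary, and the ordering need not be periodic.

(ii) At fixed densities, the fluid sectors include all those treated analytically in [9]. They also include the random initial configurations that were only simulated there (Proposition 1).

(iii) Some condition on the sector is necessary. In a sector with a single flipping particle, the diffusion constant passes from a finite limit to exponential growth in $L$ at an explicit threshold (Theorem 2). The limiting mean current shows no sign of this transition.

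Section 2 gives the steady state for an arbitrary initial configuration. Sections 3 and 4 prove the two theorems, and Section 5 lists open questions. Two estimates are proved in Appendices A and B.

## 2 Model: $\mu$-ASEP-IAF

### 2.1 Microscopic dynamics

Each site of a ring of $L$ sites holds a vacancy $0$, an impurity $+$, or a particle of species $I\in\{1,\dots,\mu\}$. The transitions are

$$
I0\ \underset{q_I}{\overset{p_I}{\rightleftharpoons}}\ 0I,\qquad +0\ \xrightarrow{\ \epsilon\ }\ 0+,\qquad I+\ \xrightarrow{\ w_{IJ}\ }\ J+ . \tag{1}
$$

We take $p_I,\epsilon>0$ and $q_I\ge0$. The flip rates are assumed irreducible, with stationary probability vector $(d_I)$. We regard an impurity as a particle of species $+$, with $p_+=\epsilon$ and $q_+=0$. There are $K\ge1$ vacancies and $N=L-K\ge2$ particles, at least one of which is an impurity.

Number the particles cyclically from right to left. Let $\sigma_j$ be the species of particle $j$, and let the gap $m_j$ be the number of vacancies directly ahead of it. A right hop of particle $j$ moves a vacancy from gap $j$ to gap $j+1$.

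Particle $j$ is called *flipping* if it is not an impurity and particle $j-1$ is one. It can then change species when $m_j=0$. All other particles keep their species forever, and their cyclic sequence defines a *sector*. Within a sector the process $\xi=(\sigma_j,m_j)_j$ is irreducible.

Let $X(t)$ be the displacement of any one particle in the stationary process of a sector. The diffusion constant is

$$
\Delta=\lim_{t\to\infty}\frac{\operatorname{Var}X(t)}{t}.
$$

It is the same for all particles, and $N^2\Delta$ is the diffusion constant of the total drift current.

### 2.2 Steady state for arbitrary initial configuration

We need the steady state of [9] in gap variables. Product forms of this kind are familiar from disordered exclusion processes [12] and from queues with internal states [13].

For a fugacity $z>0$, define

$$
y_j=\frac{z+q_{\sigma_j}\,y_{j+1}}{p_{\sigma_j}} . \tag{2}
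$$

The recursion terminates at each impurity. If particle $j$ is not an impurity, then particle $j+1$ is not flipping. Within a sector, $y_j=y_j(\sigma_j)$ therefore depends only on the species of particle $j$.

Let $\nu$ be the product probability measure with factors proportional to $d_{\sigma_j}y_j(\sigma_j)^{m_j}$. For a non-flipping particle, $\sigma_j$ is fixed and $d_{\sigma_j}$ is omitted. The normalization of $\nu$ is the grand canonical partition function of the sector,

$$
\prod_{j}\ \sum_{\sigma_j}\frac{d_{\sigma_j}}{1-y_j(\sigma_j)} .
$$

We fix $z$ as the unique value for which all $y_j<1$ and the $\nu$-mean of $\sum_j m_j$ equals $K$. Put

$$
Z(n)=\nu\Big(\sum_j m_j=n\Big),\qquad \pi=\nu\Big(\,\cdot\,\Big|\sum_j m_j=K\Big).
$$

Averages under $\pi$ are written $\langle\cdot\rangle$.

Let $\eta$ be a configuration with $K-1$ vacancies, and let $e_j$ add a vacancy to gap $j$. With $\tilde q_j=q_{\sigma_j}y_{j+1}$, the probability fluxes under $\pi$ are

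$$
\eta+e_j\to\eta+e_{j+1}:\ (z+\tilde q_j)\frac{\nu(\eta)}{Z(K)},\qquad
\eta+e_{j+1}\to\eta+e_j:\ \tilde q_j\frac{\nu(\eta)}{Z(K)} . \tag{3}
$$

Their difference does not depend on $j$, so the hops preserve $\pi$. The flips preserve it too, since at $m_j=0$ the species has law $d$. Thus $\pi$ is the steady state, and the mean velocity is

$$
v=z\,\frac{Z(K-1)}{Z(K)} . \tag{4}
$$

### 2.3 Fluid sectors

We call a sector **$\delta$-fluid** if

$$
\delta\le y_j(\sigma)\le1-\delta\quad\text{for every particle $j$ and every species $\sigma$ it can take.}
$$

The following cases show how broad this condition is.

**Proposition 1.** *Fix the rates and let $K/L\to\rho_0\in(0,1)$. In each of the following cases the sectors are $\delta$-fluid for large $L$, with $\delta>0$ independent of $L$.*

(a) *All $q_I=0$, and a positive fraction of the particles are flipping.*

(b) *All $p_I-q_I\ge\epsilon$, and a positive fraction of the particles are impurities.*

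(c) *The rates are arbitrary, and the sequence of particles repeats a fixed word.*

*Suppose next that the initial species are independent, with positive probabilities $\theta_+,\theta_1,\dots,\theta_\mu$. Suppose also that $p_1-q_1$ is positive and smaller than $\epsilon$ and than every other $p_I-q_I$. Then there is $\rho_c\in(0,1]$ such that, for $\rho_0<\rho_c$, the conclusion holds with probability tending to one. If $\theta_1p_1\ge q_1$, then $\rho_c=1$.*

*Proof.* Write $y_j=z\tau_j$. The numbers $\tau_j$ do not depend on $z$ and are bounded below. In cases (a)–(c) they are also bounded above, and their maximum is attained by a positive fraction of the particles.

Let $y$ be the largest of the $y_j(\sigma)$. Every mean gap is at most $y/(1-y)$. A particle that attains $y$ has mean gap at least $(\min_I d_I)\,y/(1-y)$. Hence $y$ stays away from $0$ and $1$, which proves (a)–(c).

In the random case, $\tau_j\le\tau^*=1/(p_1-q_1)$. Apply the law of large numbers to the intervals between impurities. For $z<1/\tau^*$, the mean gap per particle converges in probability to a continuous increasing function $\bar m(z)$. Define $\rho_c$ by $\rho_c/(1-\rho_c)=\lim_{z\uparrow1/\tau^*}\bar m(z)$. For $\rho_0<\rho_c$, the fugacity converges to a point of $(0,1/\tau^*)$, as required.

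At the head of a run of exactly $\ell$ particles of species 1, $\tau^*-\tau_j$ is of order $(q_1/p_1)^\ell$. So the limit of $\bar m$ is infinite when $\sum_\ell(\theta_1p_1/q_1)^\ell$ diverges. ∎

Cases (a) and (c) contain the special initial configurations of [9]. With probability tending to one, case (a) also contains its random ones.

## 3 Current fluctuations in fluid sectors

**Theorem 1.** *Fix the rates in (1) and $\delta>0$. There are constants $c,C>0$ such that, in every $\delta$-fluid sector with $L\ge C$,*

$$
\operatorname{Var}X(t)\le C\Big(L+\frac{t}{\sqrt L}\Big)\quad\text{for all }t,\qquad
\operatorname{Var}X(t)\ge c\,\frac{t}{\sqrt L}\quad\text{for }t\ge CL^{3/2}.
$$

*In particular, $cL^{-1/2}\le\Delta\le CL^{-1/2}$. At $t=CL^{3/2}$ the variance is of order $t^{2/3}$.*

The idea is to add to the current a function of the configuration that nearly removes the fluctuations of its drift. For the KPZ equation on a torus, Dunlap, Gu and Komorowski [4] express the diffusion constant through independent stationary profiles, and reduce it to a Brownian bridge in a wedge. We use a lattice version of that picture, with killed-walk kernels reminiscent of those for the TASEP in [14]. Our correction is not exact, and the main work is to control its error.

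From now on $c$ and $C$ depend only on the rates and $\delta$, and $\asymp$ means equality up to such constants.

Under $\nu$ the gaps are independent, have uniformly exponential tails, and take each of the values 0 and 1 with probability at least $c$. A centred sum of $\ell$ gaps therefore has these standard properties:

- Its characteristic function is bounded in modulus by $e^{-c\ell\vartheta^2}$ for $|\vartheta|\le\pi$.
- Its exponential moment is at most $e^{C\ell\vartheta^2}$ for small $|\vartheta|$.
- It obeys the local limit theorem, uniformly over sectors.

Consequently $Z(K)\asymp N^{-1/2}$. On any arc containing at most two thirds of the particles, the marginal of $\pi$ is at most $C$ times that of $\nu$. The number of vacancies in any arc thus has variance at most $CN$. Note also that $N\asymp L$.

### 3.1 Matrix algebra and corrected current

Divide the particles into $M$ consecutive blocks, each with between $k$ and $2k$ particles. The constant $k$ is fixed in Appendix A, so $M\asymp L$. Let $n_i$ be the sum of the gaps in block $i$. Let $f_i$ be its law under $\nu$, with $f_i(n)=0$ for $n<0$, and put $g_i(n)=f_i(n-1)/f_i(n)$.

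To a block with $n$ vacancies we assign the matrix

$$
T_i(n)_{ab}=f_i(n+b-a)-\frac{f_i(n-a-1)\,f_i(n+b+1)}{f_i(n)},\qquad a,b\ge0 . \tag{5}
$$

Up to the factor $f_i(n)$, this is a $2\times2$ determinant of Karlin–McGregor type [15]. Its entries can be negative, because the gap law of a flipping particle need not be log-concave. The right side of (5) vanishes at $a=-1$ and at $b=-1$.

Let $S_{ab}=\delta_{a,b+1}$. Set $P_i(0)=Q_i(0)=0$ and, for $n\ge1$,

$$
P_i(n)=T_i(n-1)S-T_i(n),\qquad Q_i(n)=T_i(n)-S\,T_i(n-1).
$$

These two matrices vanish in all rows $a\ge n$. They obey the algebra

$$
g_i(n)\,\big(P_i(n)+Q_i(n)\big)=\big[S^{\mathsf T},T_i(n)\big], \tag{6}
$$

$$
T_i(n-1)T_{i+1}(n'+1)-T_i(n)T_{i+1}(n')=P_i(n)T_{i+1}(n')+T_i(n-1)Q_{i+1}(n'+1). \tag{7}
$$

Equation (7) follows from the definitions. To check (6), multiply it by $f_i(n)$. The $(a,b)$ entry of each side is then

$$
f_i(n-a-1)f_i(n+b)-f_i(n-a-2)f_i(n+b+1).
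$$

No special property of $f_i$ has been used.

Let $\mathcal K=T_1(n_1)\cdots T_M(n_M)$. For $a\ge\sum_i n_i$ the second term of (5) never contributes, so $\mathcal K_{ab}=Z(\sum_i n_i+b-a)$. We can therefore define the finite sums

$$
\varphi=\sum_{a\ge0}\Big(\frac{\mathcal K_{aa}}{Z(K)}-1\Big),\qquad
\alpha_i=\frac{\operatorname{Tr}[T_1\cdots P_i\cdots T_M]}{Z(K)},\qquad
\beta_i=\frac{\operatorname{Tr}[T_1\cdots Q_i\cdots T_M]}{Z(K)},
$$

where $P_i$ or $Q_i$ takes the place of $T_i$.

The diagonal of $[S^{\mathsf T},\mathcal K]$ telescopes. For large $a_0$, its sum over $a\le a_0$ is $\mathcal K_{a_0+1,a_0}=Z(K-1)$. By (4) and (6),

$$
z\sum_{i=1}^M g_i(n_i)\,(\alpha_i+\beta_i)=v\qquad\text{in every configuration.} \tag{8}
$$

Let $H_i(t)$ be the net number of vacancies that have passed from block $i$ to block $i+1$. This is the displacement of the last particle of block $i$. The *corrected current* is

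$$
\Phi=H_M+\varphi .
$$

When a transition $\xi\to\xi'$ moves a vacancy from block $i$ to block $i+1$, the increment of $\Phi$ is

$$
\omega=\alpha_i(\xi)+\beta_{i+1}(\xi'). \tag{9}
$$

For $i<M$ this is (7). For $i=M$, the change of $\mathcal K$ contains the $P_M$ and $Q_1$ terms, and in addition $[S,\mathcal K^\circ]$. Here $\mathcal K^\circ$ is $\mathcal K$ with $n_M$ lowered by one. The diagonal of this commutator telescopes to $-Z(K)$, which cancels the increase of $H_M$.

The reverse transition has increment $-\omega$. Flips and hops inside a block leave $\Phi$ unchanged.

### 3.2 Drift of the corrected current

Let $\mathcal L$ be the generator. We write $\mathcal L\Phi$ for the drift of $\Phi$, that is, the sum of rates times increments. The Dirichlet form $\mathcal E(G)=-\langle G\,\mathcal LG\rangle$ is half the sum, over transitions, of flux times squared increment of $G$. Let $\|h\|_{-1}$ be the smallest constant such that $|\langle hG\rangle|\le\|h\|_{-1}\sqrt{\mathcal E(G)}$ for all $G$.

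Let $\Lambda_{i,\ell}$ be the window formed by blocks $i,\dots,i+\ell-1$. Call it *typical* if its number of vacancies is within $\delta'\ell$ of the $\nu$-mean. The small constant $\delta'$ is fixed in Appendix B. Let $\ell_i$ be the smallest $\ell\ge1$ for which $\Lambda_{i,\ell}$ is typical. The whole ring is always typical, so $\ell_i\le M$.

The next two estimates are proved in the appendices.

**Lemma 1.** *We have $\langle\varphi^2\rangle\le CM$ and*

$$
\big\langle(\alpha_i^2+\beta_i^2)\,\mathbf 1[\ell_i=\ell]\big\rangle\le Ce^{-c\ell}M^{-3/2}.
$$

**Lemma 2.** *Let $G_{i,\ell}$ be the conditional mean of $G$ given the configuration outside $\Lambda_{i,\ell}$. Let $\mathcal E_{i,\ell}$ be the part of $\mathcal E$ that comes from transitions inside this window. Then*

$$
\big\langle(G-G_{i,\ell})^2\,\mathbf 1[\Lambda_{i,\ell}\text{ typical}]\big\rangle\le Ce^{\ell^{3/4}}\,\mathcal E_{i,\ell}(G).
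$$

We now show that

$$
\|\mathcal L\Phi-v\|_{-1}\le CM^{-1/4}. \tag{10}
$$

Let $j$ be the last particle of block $i$, and write $\xi=\eta+e_j$ and $\xi'=\eta+e_{j+1}$. Then $\nu(\eta)/Z(K)=\pi(\xi)/y_j=\pi(\xi')/y_{j+1}$. Lemma 1 gives

$$
\sum_\eta\frac{\nu(\eta)}{Z(K)}\big(\alpha_i(\xi)^2+\beta_{i+1}(\xi')^2\big)\le CM^{-3/2}. \tag{11}
$$

By (3) and (9),

$$
\langle G\,\mathcal L\Phi\rangle=\sum_{i,\eta}\frac{\nu(\eta)}{Z(K)}\Big\{z\alpha_i(\xi)G(\xi)+z\beta_{i+1}(\xi')G(\xi')+\big(z\beta_{i+1}(\xi')+\tilde q_j\omega\big)\big(G(\xi)-G(\xi')\big)\Big\}.
$$

By Cauchy–Schwarz and (11), the last term contributes at most $CM^{-1/4}\sqrt{\mathcal E(G)}$.

Let $\hat g_i$ and $\check g_i$ denote $\mathbf 1[m_j\ge1]/y_j$ for the last and the first particle of block $i$, respectively. By (8), the first two terms contribute

$$
v\langle G\rangle+z\sum_i\big\langle\big[(\hat g_i-g_i)\alpha_i+(\check g_i-g_i)\beta_i\big]G\big\rangle . \tag{12}
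$$

Both $\hat g_i$ and $\check g_i$ are at most $1/\delta$. Removing one vacancy from the relevant gap shows that each has conditional mean $g_i(n_i)$, given $n_i$ and the other blocks.

The quantities $\alpha_i$, $\beta_i$ and $\ell_i$ depend only on $(n_1,\dots,n_M)$. On the event $\{\ell_i=\ell\}$ we may therefore replace $G$ by $G-G_{i,\ell}$ in the $i$-th term of (12). By Lemmas 1 and 2, the sum in (12) is at most

$$
CM^{-3/4}\sum_{\ell}e^{-c\ell}\sum_i\sqrt{\mathcal E_{i,\ell}(G)}\ \le\ CM^{-3/4}\sum_\ell e^{-c\ell}\sqrt{M\ell\,\mathcal E(G)}
$$

in absolute value. This proves (10).

### 3.3 Upper bound

For a function $h$ with $\langle h\rangle=0$, put $u_t=\int_0^te^{s\mathcal L}h\,ds$, so that $\dot u_t=h+\mathcal Lu_t$. Differentiating $\langle u_t^2\rangle$ gives

$$
V_h(t):=\operatorname{Var}\int_0^th(\xi_s)\,ds=2\int_0^t\langle hu_s\rangle\,ds=\langle u_t^2\rangle+2\int_0^t\mathcal E(u_s)\,ds . \tag{13}
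$$

Comparing the last two expressions by Cauchy–Schwarz yields $V_h(t)\le2t\|h\|_{-1}^2$.

Now $\Phi(t)-\Phi(0)-vt$ is the sum of a martingale and $\int_0^t(\mathcal L\Phi-v)\,ds$. By (11) and (10), each has variance at most $CtM^{-1/2}$. Since $\langle\varphi^2\rangle\le CM$,

$$
\operatorname{Var}H_M(t)\le C(M+tM^{-1/2}).
$$

The displacements of two particles differ by the change in the number of vacancies between them. Hence

$$
\operatorname{Var}\big(X(t)-H_i(t)\big)\le CM\quad\text{for all } i \text{ and } t, \tag{14}
$$

and the upper bound of Theorem 1 follows.

### 3.4 Lower bound

The time-reversed generator $\mathcal L^*$ has the same Dirichlet form, and its hop fluxes are those of (3) with the direction reversed. Sections 3.1 and 3.2 therefore apply to it with the blocks read backwards. This gives a function $\varphi^*$, built from $T_M\cdots T_1$, and a corrected current $\Phi^*=-H_M+\varphi^*$.

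The sum $W=\Phi+\Phi^*=\varphi+\varphi^*$ depends only on the configuration, and

$$
\mathcal L^*W=(\mathcal L+\mathcal L^*)\Phi-(\mathcal L\Phi-v)+(\mathcal L^*\Phi^*-v).
$$

For the first term,

$$
\langle G(\mathcal L+\mathcal L^*)\Phi\rangle=\sum_{i,\eta}\frac{\nu(\eta)}{Z(K)}(z+2\tilde q_j)\,\omega\,\big(G(\xi)-G(\xi')\big).
$$

Lemma 1, (10) and (11) therefore give

$$
\langle W^2\rangle\le CM,\qquad\|\mathcal L^*W\|_{-1}\le CM^{-1/4}. \tag{15}
$$

Put $\bar H=M^{-1}\sum_iH_i$ and $h=\mathcal L\bar H-v$. We shall show that $\langle Wh\rangle\ge cM^{-1/2}$. By (3), and by (11) for both $\Phi$ and $\Phi^*$,

$$
\langle Wh\rangle=\frac1M\sum_i\big\langle(zg_i-v)W\big\rangle+O(M^{-3/4}).
$$

The increments (9) do not depend on which block is called the first. A cyclic relabelling thus changes $W$ only by a constant. Since $\langle zg_i\rangle=v$, it is enough to evaluate the term $i=M$.

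The number $f_i(n)T_i(n)_{ab}$ is a minor of the Toeplitz matrix of $f_i$, with rows $0,a+1$ and columns $n,n+b+1$. For either order of the blocks, the Cauchy–Binet formula gives

$$
\sum_{n_1+\dots+n_M=n}\ \prod_if_i(n_i)\ \mathcal K_{ab}=Z(n)Z(n+b-a)-Z(n-a-1)Z(n+b+1). \tag{16}
$$

Write $Z_2=Z*Z$. Taking $n=K$ and $b=a$ gives

$$
\langle W\rangle=1-\frac{Z_2(2K)}{Z(K)^2}.
$$

To find $\langle g_MW\rangle$, substitute $T_M(n)=T_M(n-1)S-P_M(n)$ in $\varphi$, and $T_M(n)=ST_M(n-1)+Q_M(n)$ in $\varphi^*$. By Lemma 1, the $P_M$ and $Q_M$ terms contribute $O(M^{-3/4})$. The other terms are given by (16) with $n=K-1$:

$$
\begin{aligned}
\langle g_MW\rangle&=-\sum_{a\ge0}\frac{Z(K-a-2)Z(K+a+1)+Z(K-a-1)Z(K+a)}{Z(K)^2}+O(M^{-3/4})\\
&=\frac vz-\frac{Z_2(2K-1)}{Z(K)^2}+O(M^{-3/4}).
\end{aligned}
$$

Therefore $\langle Wh\rangle=\Delta_*+O(M^{-3/4})$, where

$$
\Delta_*=z\,\frac{Z_2(2K)}{Z(K)^2}\left[\frac{Z(K-1)}{Z(K)}-\frac{Z_2(2K-1)}{Z_2(2K)}\right].
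$$

Let $\kappa_2,\kappa_3$ be the second and third cumulants of $\sum_jm_j$ under $\nu$. The centred characteristic function of this sum is

$$
e^{-\kappa_2\vartheta^2/2}\Big(1-\frac{\mathrm i\kappa_3\vartheta^3}{6}\Big)+O\big((N\vartheta^4+N^2\vartheta^6)e^{-cN\vartheta^2}\big).
$$

Integrating it against $1$ and against $e^{\mathrm i\vartheta}-1$ gives

$$
Z(K)=\frac{1+O(N^{-1})}{\sqrt{2\pi\kappa_2}},\qquad
\frac{Z(K-1)}{Z(K)}=1+\frac{\kappa_3-\kappa_2}{2\kappa_2^2}+O(N^{-3/2}).
$$

The same formulas hold for $Z_2$ with doubled cumulants. Hence

$$
\Delta_*=\frac{\sqrt\pi}{4}\,z\,\frac{\kappa_3-\kappa_2}{\kappa_2^{3/2}}+O(N^{-1}). \tag{17}
$$

The flips cannot make $\kappa_3-\kappa_2$ vanish. Let $y^{(1)}<\dots<y^{(r)}$ be the distinct values of $y_j(\sigma)$ for one particle. The generating function of its gap is proportional to

$$
\sum_\sigma\frac{d_\sigma}{1-y_j(\sigma)u}=\frac{\prod_{l<r}(1-x^{(l)}u)}{\prod_{l\le r}(1-y^{(l)}u)} .
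$$

The left side changes sign between consecutive poles, so $y^{(l)}<x^{(l)}<y^{(l+1)}$. Its logarithm is therefore $\sum_nc_nu^n/n$ with $c_n\ge(y^{(1)})^n$. This gap contributes $\sum_nc_nn(n-1)\ge2\delta^2$ to $\kappa_3-\kappa_2$. Since $z\ge\epsilon\delta$, we conclude that $\langle Wh\rangle\ge cM^{-1/2}$ for large $M$.

Finally, take the average of $W$ times the identity $th=u_t-\int_0^t\mathcal Lu_s\,ds$. By (13) and (15),

$$
c\,tM^{-1/2}\le t\langle Wh\rangle\le C\big(M^{1/2}+t^{1/2}M^{-1/4}\big)\sqrt{V_h(t)} .
$$

So $V_h(t)\ge ctM^{-1/2}$ for $t\ge M^{3/2}$.

The difference $\bar H(t)-vt-\int_0^th\,ds$ is a martingale with variance at most $Ct/M$. By (14), $X(t)-\bar H(t)$ has variance at most $CM$. Both are small compared with $V_h(t)$ once $M$ and $t/M^{3/2}$ are large. This completes the proof of Theorem 1. ∎

## 4 Giant diffusion for a special initial configuration

Outside the fluid sectors, the flips can dominate the fluctuations. Take $\mu\ge3$, all $q_I=0$, and

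$$
p_1<p_2\le p_3\le\dots\le p_\mu=\epsilon=1,\qquad K=\rho_0L+O(1),\qquad p_2<\rho_0<1 .
$$

Start with all impurities in one unbroken sequence, followed by at least one other particle, and give all the other particles species $\mu$. Exactly one particle is then flipping, and all the rest hop at rate 1. Define

$$
B_I=\rho_0\ln\frac{\rho_0}{p_I}+(1-\rho_0)\ln\frac{1-\rho_0}{1-p_I}\quad\text{if }p_I<\rho_0,\qquad B_I=0\quad\text{otherwise.}
$$

Then $B_1>B_2>0$, and $B_2\ge B_I$ for $I\ge2$.

**Theorem 2.** *In this sector $v\to p_1$ as $L\to\infty$, and*

$$
\Delta\to p_1\quad\text{if }2B_2<B_1,\qquad\quad
\ln\Delta=(2B_2-B_1)L+O(\ln L)\quad\text{if }2B_2>B_1 .
$$

The mechanism is metastability. A slow particle collects a macroscopic gap, and it cannot flip until that gap closes. Species 2 is rare, with probability about $e^{-(B_1-B_2)L}$, but it persists for a time of about $e^{B_2L}$. The proof confirms that the product of these two numbers governs $\Delta$.

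*Proof.* Let $(\sigma,m)$ be the species and gap of the flipping particle. By Section 2.2, their joint law is

$$
\pi(I,m)\propto d_I\,p_I^{-m}\binom{K-m+N-2}{N-2},
$$

which is log-concave in $m$. Write $\pi_I=\pi(\sigma=I)$ and $\pi_0=\pi(m=0)$.

For $p_I<\rho_0$, the sum of these weights over $m$ is $(1+o(1))\,d_Ip_I^{-K}(1-p_I)^{-(N-1)}$. For $p_I\ge\rho_0$, it is at most $CL$ times the term $m=0$. Stirling's formula gives

$$
\pi_0=e^{-B_1L+O(\ln L)},\qquad\pi_I=e^{(B_I-B_1)L+O(\ln L)}. \tag{18}
$$

Thus $v\to p_1$, and the function $h=p_\sigma\mathbf 1[m\ge1]-v$ has exponentially small $\langle h^2\rangle$.

The displacement of the flipping particle is $vt+\int_0^th\,ds$ plus a martingale of variance $vt$. Let $u$ solve $-\mathcal Lu=h$. By (13), $V_h(t)/t\to2\mathcal E(u)$. Hence

$$
\big|\sqrt\Delta-\sqrt v\big|\le\sqrt{2\mathcal E(u)},\qquad\big|\sqrt\Delta-\sqrt{2\mathcal E(u)}\big|\le\sqrt v. \tag{19}
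$$

*Lower bound on $\mathcal E(u)$.* Take $G=\mathbf 1[\sigma=2]$. Then

$$
-\langle G\,\mathcal Lu\rangle=\langle Gh\rangle=\pi_2\,(p_2-p_1+o(1)).
$$

The hops preserve both $\sigma$ and $\pi$, so only the flips contribute to the left side. They occur at $m=0$, so their contribution is at most $C\sqrt{\pi_0\,\mathcal E(u)}$. It follows that

$$
\mathcal E(u)\ge c\,\pi_2^2/\pi_0. \tag{20}
$$

*Upper bound on $\mathcal E(u)$.* For any function $G$, let $\bar G(I,m)$ be its mean on the level $(I,m)$. On each level the other gaps are uniformly distributed. Their Dirichlet form is that of symmetric exclusion on a segment of at most $L$ sites, whose spectral gap is at least $cL^{-2}$ for any number of particles [16]. Thus

$$
\big\langle(G-\bar G(\sigma,m))^2\big\rangle\le CL^2\mathcal E(G).
$$

A hop of the flipping particle maps the level $(I,m)$ bijectively onto a subset of the level $(I,m-1)$. That subset has relative size at least $1/L$. Compare the two means through this subset, and then add the differences along $m$. A log-concave sequence takes its minimum over an interval at an endpoint, so

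$$
\big(\bar G(I,m)-\bar G(I,m')\big)^2\le\frac{L^C\,\mathcal E(G)}{\min\{\pi(I,m),\pi(I,m')\}} .
$$

The flips give $(\bar G(I,0)-\bar G(J,0))^2\le C\mathcal E(G)/\pi_0$.

Let $G_I$ be the value of $\bar G(I,\cdot)$ at the most probable $m$. The last three bounds imply

$$
\langle(G-G_\sigma)^2\rangle\le L^C\mathcal E(G),\qquad(G_I-G_1)^2\le L^C\mathcal E(G)/\pi_0 .
$$

Since $\langle h\rangle=0$,

$$
\langle hG\rangle=\langle h(G-G_\sigma)\rangle+\sum_{I\ge2}\big\langle h\,\mathbf 1[\sigma=I]\big\rangle(G_I-G_1).
$$

Taking $G=u$, for which $\langle hu\rangle=\mathcal E(u)$, we obtain

$$
\mathcal E(u)\le L^C\Big(\langle h^2\rangle+\sum_{I\ge2}\pi_I^2/\pi_0\Big). \tag{21}
$$

Equations (18)–(21) prove both cases. ∎

The inequality $2B_2>B_1$ holds whenever $p_2$ is close enough to $p_1$. Suppose that the impurities and the other particles both have positive density. Interleaving them gives a sector covered by Proposition 1(a). A mere reordering of the initial configuration therefore changes $\Delta$ from exponentially large to order $L^{-1/2}$.

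## 5 Summary and future directions

We have extended the solution of the $\mu$-ASEP-IAF from mean currents for special orderings to current fluctuations in all fluid sectors, where KPZ scaling holds. We have also shown that the initial ordering can change the scaling of the fluctuations, and we have located a transition to giant diffusion exactly.

Three questions remain open here.

- Theorem 1 determines $\Delta$ only up to constant factors. We expect $\Delta/\Delta_*\to1$, with $\Delta_*$ given by (17), but have not proved it.
- We have no sharp bounds for $t\ll L^{3/2}$.
- Among the non-fluid sectors we have treated only the family of Section 4. Random orderings with counter-flow are a natural next case.

## A Signed walks in a wedge: proof of Lemma 1

### A.1 Bounds on the matrix entries

In this subsection and the next, constants do not depend on $k$.

Let $n_i,s_i,s_i'$ be independent, with law $f_i$. Define a planar walk $x_i=(a_i,a_i')$ by

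$$
a_i=a_{i-1}+s_i-n_i,\qquad a_i'=a_{i-1}'+s_i'-n_i .
$$

It is *alive* as long as both coordinates have stayed non-negative. Drop the block index. For a step from $a$ to $b=a+s-n$,

$$
T(n)_{ab}=f(s)(1-r),\qquad r=\frac{f(n-a-1)\,f(s+a+1)}{f(n)\,f(s)} .
$$

The entry vanishes if $s<0$.

We first claim that $0\le r\le C_0:=2/(\min_Id_I)^2$ for $a,b\ge0$. The proof is the usual exchange of path segments [17].

Take two lists of gaps $(u_l)$ and $(u_l')$ for the block, with sums $n-a-1$ and $s+a+1$. Put $D_l=\sum_{l'\le l}(u'_{l'}-u_{l'})$. Its final value is $a+b+2$, so there is a first $l$ with $D_{l-1}+u_l'\ge a+1$. Exchange the entries of the two lists before $l$, and move $a+1-D_{l-1}$ units from $u_l'$ to $u_l$.

The new lists have sums $n$ and $s$. The map is injective, since the same rule with the roles of the lists interchanged recovers $l$ and undoes it.

Only the $l$-th gap changes the product of the weights. The law of that gap is proportional to a sequence lying between $(\min_Id_I)\,y^m$ and $y^m$, where $y$ is its largest ratio. The weight therefore decreases by at most the factor $(\min_Id_I)^2$. This proves the claim.

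An entry of $P$ or $Q$ is $f(s)$ times a difference of two such ratios, with $r=1$ at $a=-1$. Hence

$$
|P(n)_{ab}|,\ |Q(n)_{ab}|\le C_0\,f(s)\,\mathbf 1[a<n]. \tag{22}
$$

Call a step of the living walk *exceptional* if $r>2$ for at least one coordinate. Then $|1-r|\le C_0$ on exceptional steps, and $|1-r|\le1$ on all others. There are $\varepsilon_k\to0$ such that

$$
\mathbb P\big(\text{a step from }(a,a')\text{ is exceptional}\big)\le\varepsilon_k\,e^{-c\min(a,a')/\sqrt k}. \tag{23}
$$

To see this, we combine two bounds.

First, the pair $(n-a-1,s+a+1)$ has the same sum as $(n,s)$ and is further apart. By the local limit theorem, $r\le1+o(1)$ as $k\to\infty$, uniformly for $n,s$ within any fixed number of standard deviations of the mean. So the probability of $r>2$ tends to zero uniformly in $a$.

Second, changing variables to that pair gives

$$
\mathbb E[r;\,b\ge0]\le\mathbb P(s-n\ge a+2)\le Ce^{-ca/\sqrt k}.
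$$

The geometric mean of the two bounds gives (23). The same argument works when $b$ is held fixed. Thus (23), and everything below, also holds for the walk run backwards from its endpoint.

### A.2 Two supermartingales

We use superharmonic functions in a cone, a standard tool for walks in cones [18].

Put $w=x/\sqrt k+(A,A)$, with $A$ a large constant. The steps of $w$ have mean zero and a uniformly bounded exponential moment. Their covariance is a multiple of $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, and the multiple is bounded above and below.

A fixed linear map makes this covariance scalar. It turns the quadrant $w>0$ into a wedge of opening $2\pi/3$. Use polar coordinates $(R,\theta)$ in the wedge, and put $\psi=\sin(3\theta/2)$. The distance to the boundary is $\varrho\asymp R\psi\asymp\min(w_1,w_2)$. Define

$$
U=R^{3/2}\psi+R\,\psi^{1/2},\qquad V=3-\frac1{w_1}-\frac1{w_2}.
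$$

The first term of $U$ is harmonic. The second has Laplacian

$$
R^{-1}\Big(\tfrac7{16}\psi^{1/2}-\tfrac9{16}\psi^{-3/2}\Big)\le-\tfrac18R^{-1}\psi^{-3/2}.
$$

For $\varrho\ge1$ we therefore have $U\asymp R^{1/2}\varrho$ and

$$
\nabla^2U\le-cR^{1/2}\varrho^{-3/2},\quad|\partial^3U|\le CR^{1/2}\varrho^{-2},\qquad
\nabla^2V\le-c\varrho^{-3},\quad|\partial^3V|\le C\varrho^{-4}.
$$

Apply Taylor's formula to steps shorter than $\varrho/2$. Longer steps give errors of at most $CR^{1/2}e^{-c\varrho}$ for $U$ and $Ce^{-c\varrho}$ for $V$. Discarding steps on which the walk dies only lowers the expectations.

We can thus fix $A$ so large that $1\le V\le3$ on living states, and so that one step lowers the means of $U$ and $V$ by at least $cR^{1/2}\varrho^{-3/2}$ and $c\varrho^{-3}$, respectively.

Put $\lambda=C_0^8$ and give each exceptional step the weight $2\lambda^2$. By (23) and Cauchy–Schwarz, this raises the two means by at most $C\sqrt{\varepsilon_k}\,R^{1/2}e^{-c\varrho}$ and $C\sqrt{\varepsilon_k}\,e^{-c\varrho}$. Fix $k\ge2$ so large that these increases are smaller than the decreases.

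Let $\mathcal N$ count the exceptional steps so far. We have shown that

$$
(2\lambda^2)^{\mathcal N}U\quad\text{and}\quad(2\lambda^2)^{\mathcal N}V,\quad\text{set to zero after death, are supermartingales.} \tag{24}
$$

### A.3 Kernel estimates

For $\ell\ge1$ consecutive blocks, write $\mathbb E_x^{\lambda}[F]=\mathbb E_x[\lambda^{\mathcal N}F;\text{ alive}]$. Regard $U$ as a function of $x$, so that $c\le U(x)\le C(1+|x|)^{3/2}$. We claim that

$$
\mathbb E_x^{\lambda^2}[1]\le3,\qquad\mathbb E_x^\lambda[1]\le CU(x)\,\ell^{-3/4}, \tag{25}
$$

$$
\mathbb E_x^\lambda\Big[\mathbf 1\big[x_\ell=x',\ \textstyle\sum n_i=n\big]\Big]\le C\min\big\{\ell^{-3/2},\ U(x)U(x')\,\ell^{-3}\big\}. \tag{26}
$$

The first bound in (25) follows from (24) for $V$.

For the second, put $\Sigma_\ell=\mathbb E^\lambda_x[1]$ and take a small $\kappa>0$. If the walk ends with $\varrho\ge\kappa\sqrt\ell$, then $U\ge c\kappa^{3/2}\ell^{3/4}$, and we apply (24). From any midpoint, the probability of ending alive with $\varrho<\kappa\sqrt\ell$ is at most $C\kappa$. Applying Cauchy–Schwarz to the second half of the walk gives

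$$
\Sigma_\ell\le C\kappa^{-3/2}U(x)\,\ell^{-3/4}+C\sqrt\kappa\ \Sigma_{\lfloor\ell/2\rfloor}.
$$

Choose $\kappa$ with $C\sqrt\kappa\le1/4$. Induction on $\ell$ gives the claim.

For (26), consider paths with exactly $j$ exceptional steps. These steps split the path into $j+1$ runs, and one run has at least $(\ell-j)/(j+1)$ steps. Suppose $j_1$ exceptional steps precede that run and $j-j_1$ follow it.

By optional stopping in (24), the possible initial parts have total probability at most $3(2\lambda^2)^{-j_1}$. The possible final parts, read backwards from $x'$, have total probability at most $3(2\lambda^2)^{-(j-j_1)}$. Given both parts, the three independent sums of $n_i$, $s_i$ and $s_i'$ along the run are prescribed. This has probability at most $C((j+1)/\ell)^{3/2}$.

Multiplying by $\lambda^j$ and summing over $j_1$ and $j$ gives the bound $C\ell^{-3/2}$.

For the other bound in (26), cut the path into thirds. Use (25) forwards on the first third and backwards on the last. Use the bound just proved on the middle third.

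### A.4 Proof of the lemma

Start the trace in $\alpha_i$ or $\beta_i$ at block $i$, square it, and average over the $n$'s. The two copies of the trace give the two coordinates of the walk.

Let $\mathcal A$ be the event that $\Lambda_{i,\ell-1}$ is not typical. For $\ell=1$ let it be the sure event. It contains $\{\ell_i=\ell\}$, and under the product law its probability is at most $Ce^{-c\ell}$. By (22), the average in Lemma 1 is at most

$$
\frac{C}{Z(K)^3}\sum_{x=(a,a')}\mathbb E_x\Big[C_0^{2\mathcal N};\ \text{alive},\ n_i>\max(a,a'),\ \mathcal A,\ x_M=x,\ \textstyle\sum n=K\Big].
$$

The prefactor is of order $M^{3/2}$.

If $\ell\le M/2$, apply (26) to the last $M-\ell$ steps. This gives the factor $CM^{-3}U(x)U(x_\ell)$. On the first $\ell$ steps, use Hölder's inequality with the four factors

$$
C_0^{2\mathcal N}\mathbf 1[\text{alive}],\qquad\mathbf 1[n_i>\max(a,a')],\qquad\mathbf 1_{\mathcal A},\qquad U(x_\ell).
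$$

Their fourth moments are at most $3$, $Ce^{-c|x|}$, $Ce^{-c\ell}$ and $C(|x|+\ell)^6$. Summing over $x$ gives $Ce^{-c\ell}M^{-3/2}$.

If $\ell>M/2$, drop the last two constraints and apply Hölder's inequality to the first three factors over all $M$ steps. The result is $CM^{3/2}e^{-c\ell}$, which suffices after decreasing $c$.

It remains to bound $\varphi$. Condition on $\sum n_i=\sum s_i=K$. For the one-dimensional walk started at $a$, let $\Pi_a$ be the product of the factors $1-r$, set to zero if the walk dies. Then

$$
\varphi=\sum_{a\ge0}\mathbb E\big[\Pi_a-1\,\big|\,n_1,\dots,n_M\big].
$$

Apply (26) with the second coordinate started at $K$, so that it cannot die. This gives $\mathbb E\,\Pi_a^4\le C$.

We have $\Pi_a=1$ unless $a<\max_i\big(\sum_{l\le i}n_l-\sum_{l<i}s_l\big)$. The exponential maximal inequality, applied on each half of the ring, bounds the probability of this event by $Ce^{-ca/\sqrt M}$. Hence $\|\Pi_a-1\|_2\le Ce^{-ca/\sqrt M}$. Summing over $a$ gives $\langle\varphi^2\rangle\le CM$. ∎

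## B Relaxation in a typical window: proof of Lemma 2

We use random canonical paths [19]. The changes along a path are ordered so that the number of vacancies stays nearly constant, in the spirit of [20].

Fix the configuration outside the window. Suppose the window has $N'\asymp\ell$ particles and a typical number $K'$ of vacancies. If $\delta'$ is small, a small change of $z$ gives a product measure $\nu'$ on the window with mean $K'$ and with all ratios in $[\delta/2,1-\delta/2]$. The conditional law of the window is $\pi'=\nu'(\cdot\,|K')$. On configurations with $K'$ vacancies,

$$
\nu'\le\pi'\le C\sqrt{N'}\,\nu'.
$$

An *elementary move* is a transfer of one vacancy between neighbouring gaps of the window, or an allowed flip, in either direction. Its weight in the conditional Dirichlet form $\mathcal E'$ is at least $c$ times the $\pi'$-probability of its starting point. These moves connect all configurations. This proves the lemma for bounded $N'$, so assume $N'$ is large.

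Divide the window into at most $\sqrt{N'}$ groups of at most $2\sqrt{N'}$ particles, and put $D=N'^{2/3}$. Draw $\xi$ from $\pi'$. Independently, draw $\zeta$ from $\pi'$ conditioned on every group having at most $D$ vacancies. That condition has probability at least $1/2$. Call a group *rich* if it has more vacancies in $\xi$ than in $\zeta$.

Convert $\xi$ into $\zeta$ by repeating the following rule.

- If the current total exceeds $K'$, delete a vacancy from the first unconverted rich group. Once that group has as many vacancies as in $\zeta$, replace it by its state in $\zeta$.
- If the current total equals $K'$, replace the first unconverted group that is not rich by its state in $\zeta$.

The excess over $K'$ is the sum of the surpluses of the unconverted groups, so the required group always exists. The total stays in $[K',K'+D]$, and there are at most $CN'$ stages.

At every stage, all groups but at most one agree with $\xi$ or with $\zeta$. The remaining group is its state in $\xi$ with some vacancies deleted. Sum over the set of converted groups, the remaining group, and its deleted vacancies. The probability of visiting a given configuration $\chi$ is then at most

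$$
CN'\cdot\sqrt{N'}\,2^{\sqrt{N'}}\,(2/\delta)^{2\sqrt{N'}}\,\nu'(\chi)\le e^{C\sqrt{N'}}\,\nu'(\chi).
$$

Now remove the excess vacancies from each stage by any fixed rule. Two consecutive configurations obtained in this way differ in the positions of $O(D)$ vacancies. Their species differ only inside one group, which holds $O(D)$ vacancies.

Join them by elementary moves as follows. For each particle whose species must change, empty its gap into a neighbouring gap, flip it, and refill the gap. Then carry the misplaced vacancies to their destinations one at a time.

Every configuration $\chi'$ met on the way differs from the current stage $\chi$ by $O(D)$ vacancies and $O(D)$ species. Hence $\nu'(\chi)\le e^{CD}\nu'(\chi')$. At most $e^{CD\ln N'}$ configurations $\chi$ are this close to a given $\chi'$. So the path visits $\chi'$ with probability at most $e^{CD\ln N'}\pi'(\chi')$, and its length is polynomial in $N'$.

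Cauchy–Schwarz along the path gives

$$
\operatorname{Var}_{\pi'}G\le\mathbb E\big(G(\xi)-G(\zeta)\big)^2\le e^{CD\ln N'}\,\mathcal E'(G)\le Ce^{\ell^{3/4}}\,\mathcal E'(G).
$$

Averaging over the configuration outside the window proves the lemma. ∎
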